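\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\def\e{\varepsilon}
\def\ph{\varphi}
\def\K{{\tt K}}
\def\Ste{{\tt Ste}}
\def\Mor{\operatorname{\sf Mor}}
\def\Dom{\operatorname{\sf Dom}}
\def\Ran{\operatorname{\sf Ran}}
\def\Mono{\operatorname{\sf Mono}}
\def\Epi{\operatorname{\sf Epi}}
\def\SMono{\operatorname{\sf SMono}}
\def\SEpi{\operatorname{\sf SEpi}}
\def\DEpi{\operatorname{\sf DEpi}}
\def\Env{\operatorname{\sf Env}}

\begin{document}

\title{ENVELOPES IN CATEGORIES FROM A SINGLE FACTORIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Arens--Michael envelope, which goes back to J.~L.~Taylor \cite{Taylor}, replaces a topological algebra by the part of it that Banach algebras can detect. It turns polynomials into entire functions,
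\begin{equation}
\Env{\mathcal P}({\mathbb C}^n)={\mathcal O}({\mathbb C}^n), \tag{A}
\end{equation}
and A.~Yu.~Pirkovskii \cite{Pirkovskii} extended this equality to affine varieties. With $C^*$-algebras in place of Banach algebras one arrives at the duality of Yu.~N.~Kuznetsova \cite{Kuznetsova}. S.~S.~Akbarov \cite{Akbarov-env} brought such constructions under one categorical definition, which depends on a class $\varOmega$ of admissible morphisms and a class $\varPhi$ of test morphisms. His main theorem says that, under natural conditions, the envelope exists, is a functor, and can be made idempotent. The theory of continuous and smooth envelopes \cite{Akbarov-cs} rests on it.

Two ways of proving this theorem are available.
\begin{itemize}
\item[1)] In \cite{Akbarov-env} the finite sets of test morphisms are factorized and arranged into a directed system, called a net. A double projective limit defines the action of the limit of the net on morphisms, and the functor identities are verified for it. The limit is then factorized again, and the resulting functor is modified to become idempotent.

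\item[2)] A shorter proof can be assembled from the classical theory of epireflections and factorizations of sources (\cite{Kennison}, \cite[\S\S\,15--16]{AHS}; for reflections the argument is written out in \cite[Theorem 4.1]{Zangurashvili}). One factorizes every test morphism, selects a set of representatives of the quotients obtained, maps into their product, and factorizes a second time. Diagonals are then needed for both layers of factorizations.
\end{itemize}

We show that one factorization per object is enough. Consider the quotient objects of $X$ through which some test morphism does \emph{not} pass. For each of them choose one such test morphism, and factorize the product of the chosen morphisms. All of them pass through the resulting quotient, so it is not among the quotients we started from. Hence every test morphism passes through it. One diagonal then gives the universal property and functoriality together. The test morphisms themselves are never factorized, and the construction needs no limits other than products.

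The choice of counterexamples is borrowed from the familiar proof of Birkhoff's variety theorem \cite{Birkhoff}, where a free algebra is embedded in a product having one factor for each identity that fails. We have not seen it applied to envelopes.

The main theorem is proved in Section~\ref{S:env}, using only the definitions and the three elementary properties of Section~\ref{S:div}. Sections~\ref{S:nodal} and~\ref{S:ste} recover the theorem of \cite{Akbarov-env} on nodal decomposition and the existence of envelopes and refinements of stereotype spaces and algebras. The categorical arguments in those two sections are classical (cf.\ \cite{Kelly,CHK}). No result of \cite{Akbarov-env} is used anywhere.

\section*{Agreements and Notations}

As in \cite{Akbarov-env}, we work in the Morse--Kelley set theory with global choice. Products and limits are indexed by sets, and the empty set is allowed. A category is \emph{projectively complete} if all small diagrams in it have projective limits. It is \emph{linearly complete} if all diagrams over linearly ordered sets have projective and injective limits.

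Composition is written as juxtaposition. The domain and the range of $\ph$ are $\Dom\ph$ and $\Ran\ph$. For a class of morphisms $\varPhi$ we put $\varPhi^X=\{\ph\in\varPhi:\ \Dom\ph=X\}$.

\section{Divisibility and factorizations}\label{S:div}

\paragraph{Divisors.}
\begin{itemize}
\item[$\bullet$] A morphism $\sigma$ \emph{divides} a morphism $\ph$, in symbols $\sigma\mid\ph$, if $\ph=\ph'\sigma$ for some $\ph'$. This relation is reflexive and transitive. If $\sigma$ is an epimorphism, then $\ph'$ is unique.

\item[$\bullet$] Two epimorphisms are \emph{isomorphic} if they divide each other. A category is \emph{co-well-powered in} a class $\varOmega\subseteq\Epi$ if each $\varOmega^X$ has a set of representatives up to isomorphism. The dual notion is \emph{well-powered in} a class of monomorphisms.
\end{itemize}

\paragraph{Factorization of a category.}
For a monomorphism $\mu$ and an epimorphism $\sigma$ we write $\mu\downarrow\sigma$ if every commutative square $\mu f=\beta\sigma$ has a diagonal $\delta$, that is, $f=\delta\sigma$ and $\beta=\mu\delta$. The second equality follows from the first by cancelling $\sigma$. Thus $\mu\downarrow\sigma$ means exactly that
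\begin{equation}\label{diag}
\sigma\mid\mu f\quad\Longrightarrow\quad\sigma\mid f\qquad\text{for all }f:\Dom\sigma\to\Dom\mu.
\end{equation}
For $\varGamma\subseteq\Mono$ and $\varOmega\subseteq\Epi$ put
$$
\varGamma^\downarrow=\{\sigma\in\Epi:\ \forall\mu\in\varGamma\ \ \mu\downarrow\sigma\},\qquad
{}^\downarrow\varOmega=\{\mu\in\Mono:\ \forall\sigma\in\varOmega\ \ \mu\downarrow\sigma\}.
$$
\begin{itemize}
\item[$\bullet$] We write $\K=\varGamma\circledcirc\varOmega$ if $\varOmega=\varGamma^\downarrow$, $\varGamma={}^\downarrow\varOmega$, and every morphism $p$ of $\K$ has a \emph{factorization} $p=\mu\e$ with $\mu\in\varGamma$, $\e\in\varOmega$. We call $\e$ an \emph{$\varOmega$-part} of $p$.
\end{itemize}

\medskip
\centerline{\bf Properties of divisibility:}
\begin{itemize}\it
\item[$1^\circ$.] Let $f$ be the morphism into a projective limit (for instance, a product) determined by a cone $(f_i)$. An epimorphism $\sigma$ divides $f$ if and only if it divides every $f_i$.
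\item[$2^\circ$.] Each class $\varGamma^\downarrow$ contains the isomorphisms and is closed under composition.
\item[$3^\circ$.] If $\sigma$ and $\tau$ are epimorphisms and $\tau\sigma\mid\sigma$, then $\tau$ is an isomorphism.
\end{itemize}

\begin{proof}
1. Necessity follows from $f\mid f_i$. If $f_i=f_i'\sigma$, then cancelling $\sigma$ shows that $(f_i')$ is a cone. The morphism $f'$ determined by it satisfies $f=f'\sigma$.

2. An isomorphism divides every morphism with the same domain. Let $\sigma,\tau\in\varGamma^\downarrow$, $\mu\in\varGamma$ and $\mu f=\beta\tau\sigma$. By \eqref{diag}, $f=f'\sigma$. Then $\mu f'=\beta\tau$, so $\tau\mid f'$ and $\tau\sigma\mid f$.

3. From $\sigma=\upsilon\tau\sigma$ we get $\upsilon\tau=1$. Hence $\tau\upsilon\tau=\tau$ and $\tau\upsilon=1$.
\end{proof}

\section{Envelope and refinement}\label{S:env}

\subsection{Envelope}

\paragraph{Definitions.}
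Let $\varOmega$ be a class of epimorphisms and $\varPhi$ a class of morphisms in $\K$. The following notions are those of \cite{Akbarov-env}. The uniqueness requirements made there hold automatically, because $\varOmega\subseteq\Epi$.
\begin{itemize}
\item[$\bullet$] An \emph{extension} of $X$ (in $\varOmega$ with respect to $\varPhi$) is a morphism $\sigma\in\varOmega^X$ that divides every $\ph\in\varPhi^X$. An \emph{envelope} of $X$ is an extension that is divisible by every extension of $X$.

\item[$\bullet$] The class $\varPhi$ is a \emph{right ideal} if $\varPhi\circ\Mor(\K)\subseteq\varPhi$. The class $\varOmega$ \emph{pushes} $\varPhi$ if $\psi\sigma\in\varPhi$ and $\sigma\in\varOmega$ imply $\psi\in\varPhi$.

\item[$\bullet$] A \emph{net of epimorphisms} $\mathcal N$ assigns to each object $X$ a non-empty set ${\mathcal N}^X\subseteq\Epi^X$ in such a way that
\begin{itemize}
\item[(i)] any two elements of ${\mathcal N}^X$ have a common divisor in ${\mathcal N}^X$;
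\item[(ii)] the diagram of the morphisms $\iota$ with $\iota\rho=\sigma$, where $\rho,\sigma\in{\mathcal N}^X$, has a projective limit;
\item[(iii)] for all $\alpha:X\to Y$ and $\tau\in{\mathcal N}^Y$, some element of ${\mathcal N}^X$ divides $\tau\alpha$.
\end{itemize}
The cone ${\mathcal N}^X$ determines a morphism $\varprojlim{\mathcal N}^X$ from $X$ into the limit in (ii).
\end{itemize}

\paragraph{Existence and functoriality.}

\begin{tm}\label{main}
Suppose that
\begin{itemize}
\item[\rm RE.1:] $\K$ has products,
\item[\rm RE.2:] $\K=\varGamma\circledcirc\varOmega$,
\item[\rm RE.3:] $\K$ is co-well-powered in $\varOmega$,
\item[\rm RE.4:] $\varPhi$ is a right ideal.
\end{itemize}
Then
\begin{itemize}
\item[\rm (a)] every object has an envelope in $\varOmega$ with respect to $\varPhi$;
\item[\rm (b)] for every $\alpha:X\to Y$ and any envelopes $e_X:X\to E(X)$ and $e_Y:Y\to E(Y)$ there is exactly one morphism $E(\alpha)$ with $E(\alpha)\,e_X=e_Y\alpha$;
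\item[\rm (c)] the envelope can be defined as a functor $E:\K\to\K$, with $e$ a natural transformation from the identity functor to $E$;
\item[\rm (d)] if $\varOmega$ pushes $\varPhi$, this functor can be chosen idempotent: $E(E(X))=E(X)$ and $e_{E(X)}=1_{E(X)}$;
\item[\rm (e)] there is a net of epimorphisms $\mathcal N$ such that, for every $X$, the $\varOmega$-part of $\varprojlim{\mathcal N}^X$ is an envelope of $X$.
\end{itemize}
\end{tm}

This contains the theorems of \cite{Akbarov-env} on semiregular and on regular envelopes. There it is assumed in addition that $\K$ is projectively complete and that every $\varPhi^X$ is non-empty.

\begin{proof}
1. Fix an object $Y$ and a set $Q$ of representatives of $\varOmega^Y$. Let $Q_0$ consist of those $q\in Q$ that are not extensions. For each $q\in Q_0$ choose $\ph_q\in\varPhi^Y$ with $q\nmid\ph_q$, and factorize
$$
p=(\ph_q)_{q\in Q_0}:\ Y\to\prod_{q\in Q_0}\Ran\ph_q,\qquad p=\mu e,\quad \mu\in\varGamma,\ e\in\varOmega.
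$$
The morphism $e$ divides every $\ph_q$, so it is not isomorphic to any $q\in Q_0$. It is therefore isomorphic to an element of $Q\setminus Q_0$, and so $e$ is an extension of $Y$.

2. Let $\alpha:X\to Y$ be any morphism and $\sigma$ any extension of $X$. All $\ph_q\alpha$ lie in $\varPhi^X$, so $\sigma$ divides them. By $1^\circ$ it divides $p\alpha=\mu e\alpha$, and by \eqref{diag}
\begin{equation}\label{key}
\sigma\mid e\alpha.
\end{equation}
For $\alpha=1_Y$ this says that $e$ is an envelope, which proves (a). For $\sigma=e_X$, together with $e\mid e_Y$, it gives $e_X\mid e_Y\alpha$. This proves (b), since $e_X$ is an epimorphism. Now choose an envelope $e_X$ for every $X$, taking $e_X=1_X$ whenever $1_X$ is an envelope. The uniqueness in (b) gives $E(1_X)=1_{E(X)}$ and $E(\beta\alpha)=E(\beta)E(\alpha)$, which proves (c).

3. Suppose that $\varOmega$ pushes $\varPhi$, and let $\tau$ be an extension of $E(X)$. Every $\ph\in\varPhi^X$ has the form $\ph'e_X$ with $\ph'\in\varPhi$, and $\tau\mid\ph'$. So $\tau e_X$, which lies in $\varOmega$ by $2^\circ$, is an extension of $X$. Hence $\tau e_X\mid e_X$, and $\tau$ is an isomorphism by $3^\circ$. Thus every extension of $E(X)$ divides the extension $1_{E(X)}$. By the choice made in step 2, $e_{E(X)}=1_{E(X)}$, which proves (d).

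4. By (b), the one-element sets ${\mathcal N}^X=\{e_X\}$ form a net. It has the property
\begin{equation}\label{net}
\sigma\in\varOmega^X\text{ is an extension}\quad\Longleftrightarrow\quad\sigma\text{ divides every element of }{\mathcal N}^X.
\end{equation}
Let $\mathcal N$ be any net with this property, and let $\e$ be the $\varOmega$-part of $\varprojlim{\mathcal N}^X$. By $1^\circ$ and \eqref{diag}, the extensions of $X$ are exactly the divisors of $\e$ in $\varOmega^X$. So $\e$ is an envelope, which proves (e).
\end{proof}

\begin{rem}
Step 4 also covers the nets used in \cite{Akbarov-env}. Property \eqref{net} is immediate when ${\mathcal N}\subseteq\varPhi\subseteq\Mor(\K)\circ{\mathcal N}$. Next, let $\K$ be projectively complete. For a finite set $\varPsi\subseteq\varPhi^X$ let $\e_\varPsi$ be the representative of the $\varOmega$-part of $(\psi)_{\psi\in\varPsi}$. By $1^\circ$ and \eqref{diag}, for $\sigma\in\varOmega^W$ and $\alpha:W\to X$ we have
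$$
\sigma\mid\e_\varPsi\alpha\quad\Longleftrightarrow\quad\forall\psi\in\varPsi\ \ \sigma\mid\psi\alpha.
$$
Hence $\e_{\varPsi\cup\varPsi'}$ divides $\e_\varPsi$ and $\e_{\varPsi'}$, and $\e_{\varPsi\alpha}$ divides $\e_\varPsi\alpha$. So the $\e_\varPsi$ form a net, and the case $\alpha=1_X$ gives \eqref{net} for it.
\end{rem}

\begin{cor}\label{exist}
Assume {\rm RE.1} and {\rm RE.2}, and let $\varPhi$ be any class of morphisms. If {\rm RE.3} holds, or if $\varPhi^Y$ is a set, then $Y$ has an envelope.
\end{cor}

\begin{proof}
For $\alpha=1_Y$ the proof of \eqref{key} does not use RE.4. If $\varPhi^Y$ is a set, take all of it in place of the family $(\ph_q)$.
\end{proof}

\subsection{Refinement}

Let $\varGamma$ be a class of monomorphisms.
\begin{itemize}
\item[$\bullet$] An \emph{enrichment} of $X$ (in $\varGamma$ by means of $\varPhi$) is a morphism of $\varGamma$ with range $X$ through which every $\ph\in\varPhi$ with range $X$ factors. A \emph{refinement} of $X$ is an enrichment that factors through every enrichment of $X$.
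\item[$\bullet$] The class $\varPhi$ is a \emph{left ideal} if $\Mor(\K)\circ\varPhi\subseteq\varPhi$. The class $\varGamma$ \emph{pulls} $\varPhi$ if $\sigma\psi\in\varPhi$ and $\sigma\in\varGamma$ imply $\psi\in\varPhi$.
\end{itemize}
These notions, like that of a net of monomorphisms, are the previous ones read in $\K^{\rm op}$. Applying Theorem~\ref{main} to $\K^{\rm op}$ we obtain

\begin{tm}
Suppose that $\K=\varGamma\circledcirc\varOmega$ has coproducts and is well-powered in $\varGamma$, and that $\varPhi$ is a left ideal. Then every object has a refinement in $\varGamma$ by means of $\varPhi$, and every morphism lifts uniquely to any chosen refinements. The refinement can be defined as a functor, which can be chosen idempotent if $\varGamma$ pulls $\varPhi$. There is a net of monomorphisms $\mathcal N$ such that the refinement of each $X$ is the $\varGamma$-part of $\varinjlim{\mathcal N}_X$.
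\end{tm}

\section{Nodal decomposition}\label{S:nodal}

\begin{itemize}
\item[$\bullet$] The classes of \emph{strong} epimorphisms and monomorphisms are $\SEpi=\Mono^\downarrow$ and $\SMono={}^\downarrow\!\Epi$. A \emph{nodal decomposition} of $\ph$ is a representation $\ph=\iota\rho\gamma$ with $\iota\in\SMono$, $\rho\in\Mono\cap\Epi$, $\gamma\in\SEpi$.
\item[$\bullet$] Strong epimorphisms \emph{discern monomorphisms} if every morphism outside $\Mono$ is divisible by a non-invertible strong epimorphism. The dual condition is that strong monomorphisms \emph{discern epimorphisms}.
\end{itemize}

\begin{tm}\label{nodal}
Let $\K$ be linearly complete, well-powered in $\SMono$ and co-well-powered in $\SEpi$, and let both discerning conditions hold. Then every morphism of $\K$ has a nodal decomposition.
\end{tm}

\begin{proof}
1. Let $P$ be a set containing one representative of each isomorphism class of strong epimorphisms that divide $\ph$. It is non-empty and partially ordered by divisibility. Take a non-empty chain $(\gamma_i)$ in $P$. Let $c_i:\Ran\gamma_i\to C$ be the injective limit of the corresponding diagram, and put $\gamma=c_i\gamma_i$, which does not depend on $i$. If $u\gamma=v\gamma$, then $uc_i=vc_i$ for all $i$, so $u=v$. Thus $\gamma$ is an epimorphism.

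If $f=f_i\gamma_i$ for all $i$, then cancelling the $\gamma_i$ shows that $(f_i)$ is an injective cone. Therefore
$$
\gamma\mid f\quad\Longleftrightarrow\quad\forall i\ \ \gamma_i\mid f.
$$
It follows that $\gamma$ divides $\ph$ and inherits \eqref{diag} from the $\gamma_i$, for every monomorphism. So the representative of $\gamma$ bounds the chain, and by Zorn's lemma $P$ has a maximal element $\gamma_0$.

2. Write $\ph=\mu\gamma_0$. If a strong epimorphism $\tau$ divides $\mu$, then $\tau\gamma_0$ is a strong epimorphism dividing $\ph$. By maximality $\tau\gamma_0\mid\gamma_0$, so $\tau$ is invertible by $3^\circ$. The discerning condition now shows that $\mu$ is a monomorphism.

3. The dual of steps 1 and 2, applied to $\mu$, gives $\mu=\iota\rho$ with $\iota\in\SMono$ and $\rho\in\Epi$. Since $\mu$ is a monomorphism, so is $\rho$.
\end{proof}

\begin{rem}
An envelope in $\SEpi$ with respect to the single morphism $\ph$ is a greatest element of $P$. So steps 2 and 3 also prove the converse result of \cite{Akbarov-env}: under the two discerning conditions, nodal decompositions exist as soon as there are envelopes in $\SEpi$ and refinements in $\SMono$ for single morphisms.
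\end{rem}

\section{The categories of stereotype spaces and algebras}\label{S:ste}

\paragraph{Factorizations from intersections.}
The next lemma is classical \cite{Kelly,CHK}. It lets us avoid injective limits of algebras altogether.

\begin{lm}\label{inter}
Let $\K$ be projectively complete and well-powered in $\Mono$. Let $\varLambda\subseteq\Epi$ and $\varGamma={}^\downarrow\varLambda$. Then
\begin{itemize}
\item[\rm (a)] every object has a refinement in $\varGamma$ by means of any class $\varPhi$, and the refinement can be defined as a functor if $\varPhi$ is a left ideal;
\item[\rm (b)] $\K=\varGamma\circledcirc\varGamma^\downarrow$.
\end{itemize}
\end{lm}

\begin{proof}
1. By \eqref{diag}, $\varGamma$ contains the isomorphisms and is closed under composition. It also contains the equalizers and is closed under pullbacks and intersections. Indeed, a monomorphism $\nu$ obtained in one of these ways is a projection of a limit, and each of the other projections $\pi$ satisfies $\mu\pi=\beta\nu$ for some $\mu\in\varGamma$ and some $\beta$. If $\lambda\in\varLambda$ divides $\nu f$, then it divides every $\pi f$ by \eqref{diag}, and so it divides $f$ by $1^\circ$.

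2. The intersection $r_X$ of all enrichments of $X$ is an enrichment, and hence a refinement. If $\varPhi$ is a left ideal and $\alpha:X\to Y$, then the pullback of $r_Y$ along $\alpha$ is an enrichment of $X$. So $\alpha r_X$ factors through the monomorphism $r_Y$. The factor is unique, and this gives the functor.

3. Write $\ph=\mu\e$, where $\mu$ is the refinement by means of $\{\ph\}$. If $\e$ factors through some $\nu\in\varGamma$, then $\mu\nu$ is an enrichment, so $\nu$ is invertible by the dual of $3^\circ$. Taking equalizers for $\nu$ shows that $\e\in\Epi$. If $\mu'f=\beta\e$ with $\mu'\in\varGamma$, take for $\nu$ the pullback of $\mu'$ along $\beta$. Its invertibility gives $\beta=\mu'\delta$, whence $f=\delta\e$. Thus $\e\in\varGamma^\downarrow$. Finally, $\varLambda\subseteq\varGamma^\downarrow$ gives $\varGamma\subseteq{}^\downarrow(\varGamma^\downarrow)\subseteq{}^\downarrow\varLambda=\varGamma$.
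\end{proof}

\paragraph{Envelopes and refinements in $\Ste$ and $\Ste^\circledast$.}
For a Hausdorff locally convex space $X$ over $\mathbb C$, let $X^\star$ be its dual with the topology of uniform convergence on totally bounded sets. The space $X$ is \emph{stereotype} if the natural map $X\to X^{\star\star}$ is a topological isomorphism. A \emph{stereotype algebra} is a stereotype space with a unital associative multiplication that is hypocontinuous with respect to compact sets. With continuous linear maps and continuous unital homomorphisms, respectively, these objects form categories $\Ste$ and $\Ste^\circledast$. In both, $\DEpi$ denotes the class of morphisms with dense image. In $\Ste$ it equals $\Epi$, by the Hahn--Banach theorem.

We use two basic facts from \cite{Akbarov} (see in particular Theorems 1.16, 4.20 and 10.13 there).
\begin{itemize}
\item[S.1] A topological product of stereotype spaces is stereotype.
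\item[S.2] A closed subspace $C$ of a stereotype space $B$ carries a stereotype topology, its pseudosaturation $C^\vartriangle$, such that the inclusion $C^\vartriangle\to B$ is continuous and every morphism of $\Ste$ into $B$ with values in $C$ is continuous into $C^\vartriangle$. If $B$ is a stereotype algebra and $C$ is a closed subalgebra, then $C^\vartriangle$ is a stereotype algebra.
\end{itemize}

\begin{tm}\label{ste}
Let $\K$ be $\Ste$ or $\Ste^\circledast$, and let $\varPhi$ be any class of morphisms of $\K$.
\begin{itemize}
\item[\rm (a)] Every morphism of $\K$ has a nodal decomposition.
\item[\rm (b)] For $\varOmega=\SEpi$ and for $\varOmega=\DEpi$, every object has an envelope in $\varOmega$ with respect to $\varPhi$. If $\varPhi$ is a right ideal, the envelope can be defined as a functor, and as an idempotent one if moreover $\varOmega$ pushes $\varPhi$.
\item[\rm (c)] If $\varPhi^X$ is a set, then $X$ has an envelope in $\Epi$.
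\item[\rm (d)] Every object has refinements in $\Mono$ and in $\SMono$ by means of $\varPhi$. They can be defined as functors if $\varPhi$ is a left ideal.
\end{itemize}
\end{tm}

\begin{proof}
1. By S.1 the category $\K$ has products. For algebras, hypocontinuity is checked coordinatewise, since a basic neighbourhood of zero involves finitely many coordinates. By S.2 it has equalizers. So $\K$ is projectively complete, and its limits have the usual underlying sets. The two projections in the pullback of a monomorphism along itself coincide, so monomorphisms are injective. Hence $\K$ is well-powered in $\Mono$. A Hausdorff space with a dense subset of cardinality $\kappa$ has at most $2^{2^\kappa}$ points, so $\K$ is co-well-powered in $\DEpi$.

2. Lemma~\ref{inter} with $\varLambda=\varnothing$ and $\varLambda=\Epi$ gives (d) and
$$
\K=\Mono\circledcirc\SEpi=\SMono\circledcirc\Epi.
$$
Factorizing $\ph=\mu\gamma$ by the first of these and $\mu=\iota\rho$ by the second proves (a). Corollary~\ref{exist} gives (c).

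3. Put $\varGamma={}^\downarrow\!\DEpi$. Take $\e:A\to B$ in $\varGamma^\downarrow$, and let $C$ be the closure of $\e(A)$. The inclusion $j:C^\vartriangle\to B$ lies in $\varGamma$. Indeed, if $jf=\beta\lambda$ with $\lambda\in\DEpi$, then $\beta$ takes values in $C$ and factors through $j$ by S.2. By S.2 again, $\e=j\e'$. A diagonal of the square $j\e'=1_B\,\e$ is a right inverse of $j$, so $C=B$. Thus $\varGamma^\downarrow=\DEpi$.

Lemma~\ref{inter} now gives $\K=\varGamma\circledcirc\DEpi$. Also $\SEpi=\Mono^\downarrow\subseteq\varGamma^\downarrow=\DEpi$, so $\K$ is co-well-powered in $\SEpi$ as well. Hence (b) follows from Corollary~\ref{exist} and Theorem~\ref{main}.
\end{proof}

\begin{ex}
The morphisms of $\Ste^\circledast$ with values in Banach algebras form a right ideal, and every class pushes it. So the \emph{holomorphic envelope}, which is the envelope in $\DEpi$ with respect to these morphisms, can be defined as an idempotent functor.
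\end{ex}

\begin{rem}
It is left open in \cite{Akbarov-env} whether $\Ste^\circledast$ is co-well-powered in $\Epi$. We do not decide this, and so we make no claim that Theorem~\ref{main} applies to $\varOmega=\Epi$ in $\Ste^\circledast$.
\end{rem}

\end{document}
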